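# A short proof of the null approximation for the maximal nonlinear conditional correlation test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang (2010) tests conditional independence with a weighted sum of squared local canonical correlations. The main theorem there couples this statistic, under the null hypothesis, with a sum of independent largest Wishart eigenvalues. In this paper, a short proof is given, and the coupling error is reduced to a negative power of the sample size. The proof uses an operator norm inequality, Lindeberg's replacement method and the quantile transform. The original argument needs the kernel windows to overlap negligibly, which its hypotheses do not guarantee. The remaining case is proved separately, so the theorem is obtained in full.

## 1. Introduction

This paper concerns the test of Huang [11] for the conditional independence of $X$ and $Y$ given a continuous random vector $Z$. The test adapts the canonical analysis approach of Dauxois and Nkiet [6], and Cheng and Huang [4] extended it to mixing data. It rests on Theorem 3.2 of [11], which approximates the null distribution while the numbers of basis functions and evaluation points grow with the sample size.

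The proof in [11] couples all the estimated moments with a Gaussian vector, using characteristic function estimates and the Prohorov distance. A second coupling corrects the covariance. A product of four matrices, two of them inverted, is then expanded to second order. Three observations make these steps unnecessary.

1. In centered and standardized bases, a canonical correlation is an operator norm, up to a factor close to 1.
2. The square root of the statistic is therefore close to a norm of a sum of i.i.d. vectors. Lindeberg's method compares this sum directly with the desired Gaussian vector.
3. Only a real random variable has to be coupled, and the quantile transform does this.

One point needs care. In [11], the evaluation points may be only one bandwidth apart. The local estimators can then remain correlated, and Lemma 1 of [11], which makes them asymptotically independent, is false (Section 4). Sections 6.1–6.4 give an elementary proof that covers every case in which the original argument is valid. Section 6.5 closes the gap by showing that the largest eigenvalues decouple as the numbers of basis functions grow, even though the matrices do not.

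The tools are borrowed. Replacement after Gaussian smoothing is Lindeberg's method [13], as used for Yurinskii's coupling in Pollard [16]. Chernozhukov, Chetverikov and Kato [5] also couple a scalar functional instead of a vector. The decorrelation of top eigenvectors used in Section 6.5 was established for Gaussian ensembles by Chatterjee [3]; see also Zhu and Kunisky [18]. The version needed here is proved directly. Log-concavity of extreme eigenvalues appears in Baslingker, Krishnapur and Madiman [1]. Passing from weak to total variation convergence through log-concavity is in the spirit of Meckes and Meckes [14].

Section 2 recalls the statistic, and Section 3 states the results. An example and some remarks follow in Sections 4 and 5. All proofs are in Section 6.

## 2. The estimated conditional correlation

Let $(X_i,Y_i,Z_i)$, $1\le i\le n$, be i.i.d. copies of $(X,Y,Z)$, where $Z$ has range $\mathcal Z\subset\mathbb R^d$. Fix vectors of basis functions $\phi(x)\in\mathbb R^p$ and $\psi(y)\in\mathbb R^q$ with $p,q\ge2$, points $z_1,\dots,z_m$, a kernel $k_0$ and a bandwidth $h$. All of these except $k_0$ may depend on $n$. The number $m$ is written $n_Z$ in [11].

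Let $\rho_k$ be the largest correlation between a linear combination of $\phi(X)$ and one of $\psi(Y)$, given $Z=z_k$. This is the finite-dimensional version of the maximal nonlinear conditional correlation. Its estimator $\hat\rho_k$ is the same quantity for the empirical distribution with weights proportional to
$$K_{ik}=k_0((z_k-Z_i)/h).$$
Set $\hat\rho_k=0$ when it is undefined. With $N=nh^d$ and $c_K=1/\int k_0^2$, the test statistic is
$$T_n=c_KN\sum_{k=1}^m\hat f_k\hat\rho_k^2,\qquad\text{where }\hat f_k=\frac1N\sum_{i=1}^nK_{ik}.$$

Below, $\|\cdot\|$ is the Euclidean or Frobenius norm and $\|\cdot\|_{\rm op}$ is the operator norm. Put $a=p-1$ and $b=q-1$. A *standard Gaussian matrix* is an $a\times b$ matrix of i.i.d. $\mathcal N(0,1)$ entries.

## 3. Asymptotic properties of the test

The following conditions are those of [11]. The approximation properties of the bases assumed there are not needed.

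- **(R)** $Z$ has a Lebesgue density $f_Z$. Given $Z=z$, the pair $(X,Y)$ has a density $f(x,y|z)$ with respect to a $\sigma$-finite measure $\nu$. Both densities are twice differentiable in $z$. On $\mathcal Z$, the function $f_Z$ and its partial derivatives up to order two are bounded, and so is $1/f_Z$. The function $f(x,y|z)$ and its $z$-derivatives up to order two are bounded by a $\nu$-integrable function of $(x,y)$.
- **(K)** $k_0$ is a probability density with mean zero, and $k_0(s)\le Ce^{-\gamma\|s\|^2}$ for some $C,\gamma>0$.
- **(B)** The components of $\phi$ and $\psi$ are bounded by 1 in absolute value, and each basis has the constant 1 in its span. For every $k$, the eigenvalues of $E(\phi\phi^T|Z=z_k)$ and $E(\psi\psi^T|Z=z_k)$ are at least $\delta=\delta_n>0$.
- **(H)** $h\asymp n^{-\alpha}$, where $1/(d+4)<\alpha<1/d$. The open ball of radius $\varepsilon_n$ about each $z_k$ lies in $\mathcal Z$, and $h/\varepsilon_n=O(n^{-\beta})$ for some $\beta>0$. With $B=(p+q)/\delta\ge1$,
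$$m(p+q)^2B=O((\ln n)^{1/16}).\tag{3.1}$$

Huang also assumes the following, which we invoke only where stated.

- **(S)** $p,q\to\infty$, and $\|z_k-z_l\|\ge h$ for $k\ne l$.

Write $f_k=f_Z(z_k)$. The first result contains Theorem 3.1 of [11].

**Theorem 3.1.** *Under (R), (K), (B) and (H), both*
$$\sum_k(\hat\rho_k^2-\rho_k^2)^2\qquad\text{and}\qquad\Big(\sum_k\hat f_k\hat\rho_k^2-\sum_kf_k\rho_k^2\Big)^2$$
*are $O_P((\ln n)^{1/8}/N)$.*

To describe the null distribution, measure the overlap of the kernel windows by
$$r_{kl}=c_K\int k_0(s)\,k_0\Big(s+\frac{z_l-z_k}h\Big)\,ds,\qquad \omega_n=ab\sum_{k\ne l}r_{kl}^2.$$
The matrix $R=(r_{kl})$ is a Gram matrix with unit diagonal. Completing the square in (K) gives
$$0\le r_{kl}\le Ce^{-\gamma\|z_k-z_l\|^2/(2h^2)}.\tag{3.2}$$
Let $G_1,\dots,G_m$ be standard Gaussian matrices whose joint law is $\mathcal N(0,R\otimes I_{ab})$, and put
$$\Lambda_R=\sum_k\|G_k\|_{\rm op}^2.$$
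Let $\Lambda_I$ be the same sum for independent matrices. Finally, fix
$$0<\kappa<\kappa_0=\min\Big\{\frac{\alpha(d+4)-1}2,\ \frac\alpha2,\ \frac{1-\alpha d}6\Big\}.$$

**Lemma 1.** *Assume (R), (K), (B) and (H), and let $X$ and $Y$ be conditionally independent given $Z$. Then there is a copy $\tilde T_n$ of $T_n$ with $\tilde T_n-\Lambda_R=O_P(n^{-\kappa})$.*

The main theorem replaces $\Lambda_R$ by $\Lambda_I$.

**Theorem 3.2.** *Suppose that the conditions of Lemma 1 hold, and that either* (i) *$\omega_n\to0$ or* (ii) *(S) holds. Then there are a copy $\tilde T_n$ of $T_n$ and independent $\lambda_1,\dots,\lambda_m$ such that*
$$\tilde T_n-\sum_{k=1}^m\lambda_k=O_P(n^{-\kappa}).$$
*Each $\lambda_k$ is distributed as the largest eigenvalue of $GG^T$, where $G$ is a standard Gaussian matrix.*

Case (ii) is Theorem 3.2 of [11], with $n^{-\kappa}$ in place of $\exp(-0.5(\ln n)^{1/9})(\ln n)^{3/32}$. The summands of $\tilde T_n$ named there can be drawn from the conditional law of $(\hat f_k,\hat\rho_k^2)_k$ given $T_n=\tilde T_n$.

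Case (i) includes everything that the original argument reaches. Indeed, by (6.6) below, the covariance estimate asserted in step (C3) of [11] forces $\omega_n\to0$. By (3.1) and (3.2), case (i) applies whenever the points are at least $h\sqrt{\gamma^{-1}\ln\ln n}$ apart. This includes Example 1 of [11].

Let $\mu$ and $\sigma^2$ be the mean and variance of $\lambda_1$. The next result contains Corollary 1 of [11], without its extra restrictions on the relative growth of $p$, $q$ and $m$.

**Corollary 1.** *If $p,q,m\to\infty$, then $\max(p,q)^{1/3}/\sigma=O(1)$ and $(\Lambda_I-m\mu)/(\sigma\sqrt m)\Rightarrow\mathcal N(0,1)$. If the conditions of Theorem 3.2 also hold, then $(T_n-m\mu)/(\sigma\sqrt m)\Rightarrow\mathcal N(0,1)$.*

## 4. An example

The following example shows that a spacing of one bandwidth does not by itself give independence.

**Example 1.** Let $X,Y,Z$ be independent and uniform on $[0,1]$. For both bases, take the indicators of the two halves of $[0,1]$. Let $k_0$ be the standard normal density, $h=n^{-1/2}$, $z_1=1/2$ and $z_2=1/2+h$. Then (R), (K), (B) and (H) hold, and $r_{12}=e^{-1/4}$.

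By (6.7) below, the two normalized local cross moments converge to standard normal variables with correlation $e^{-1/4}$. Lemma 1 of [11] applies to this example and asserts that they are asymptotically independent, so that lemma is false as stated. Moreover, the limit law of $T_n$ has variance $4+4e^{-1/2}$, so it is not $\chi^2_2$. Thus the requirement $p,q\to\infty$ cannot be dropped from (S), although the argument for Theorem 3.2 in [11] does not use it.

## 5. Concluding remarks

1. Lemma 1 needs neither spacing nor growth of the bases. Since $R$ is known, the law of $\Lambda_R$ can be simulated for any choice of points.
2. The approximation of the statistic uses no random matrix theory. That subject enters only in Section 6.5, which compares two explicit Gaussian functionals, and in Corollary 1, for which [11] also quotes the Tracy–Widom limit.

## 6. Proofs

Constants $C$ do not depend on $n$, $k$ or $l$. We write $\tilde O(x_n)$ for a quantity of norm at most $Cx_n(\ln n)^C$. By (3.1), the numbers $m,p,q,B$ and $1/\delta$ are $\tilde O(1)$. By (H), $N\to\infty$ and $Nh^4\to0$.

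### 6.1. Kernel moments

Put $K_k=k_0((z_k-Z)/h)$. For each fixed $j\ge 1$, (R) and (K) give $EK_k^j\le Ch^d$.

**Fact 1.** *Let $g(x,y)$ be vector valued with $\|g\|\le A$. Put $J(z)=f_Z(z)E(g(X,Y)|Z=z)$ on $\mathcal Z$ and $J=0$ elsewhere. Then*
$$\|h^{-d}E(K_kg)-J(z_k)\|\le CAh^2,\qquad\|c_Kh^{-d}E(K_kK_lg)-r_{kl}J(z_k)\|\le CAh.$$

*Proof.* By (R), $J$ and $J'(z_k)$ are bounded by $CA$. For a fixed integer $j\ge\max(2,2\alpha/\beta)$ and all $s$,
$$J(z_k-hs)=J(z_k)-hJ'(z_k)s+O\big(Ah^2(1+\|s\|)^j\big).$$
If $h\|s\|<\varepsilon_n$, this is Taylor's theorem. Otherwise it follows from the bounds on $J$ and $J'(z_k)$, because $1\le(h\|s\|/\varepsilon_n)^j\le Ch^2\|s\|^j$. Integrating against $k_0(s)$ gives the first claim. Integrating against $c_Kk_0(s)k_0(s+(z_l-z_k)/h)$ gives the second. ∎

### 6.2. Proof of Theorem 3.1

Choose $x_0$ with $x_0^T\phi=1$. Let $\bar\phi\in\mathbb R^a$ be the coordinates of $\phi$ in an orthonormal basis of $x_0^\perp$, and let $\Sigma_k=\operatorname{Cov}(\bar\phi|Z=z_k)$. For $x\perp x_0$ and $t=E(x^T\phi|Z=z_k)$, condition (B) gives
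$$\operatorname{Var}(x^T\phi|Z=z_k)=E\big(((x-tx_0)^T\phi)^2|Z=z_k\big)\ge\delta\|x\|^2.$$
Hence $\delta I\le\Sigma_k\le pI$. Put
$$u_k=\Sigma_k^{-1/2}\big(\bar\phi-E(\bar\phi|Z=z_k)\big),$$
and define $\Sigma_k'$ and $v_k$ from $\psi$ in the same way. Then $(1,u_k)$ has the same span as $\phi$, and $(1,v_k)$ has the same span as $\psi$. The column vector $w_k=(1,u_k,v_k)$ satisfies $\|w_k\|^2\le5B$.

Define
$$M_k=E(w_kw_k^T|Z=z_k),\qquad\hat M_k=\frac1{Nf_k}\sum_iK_{ik}\,(w_kw_k^T)(X_i,Y_i),\qquad e_k=\|\hat M_k-M_k\|.$$
Fact 1 bounds the bias of $\hat M_k$, and $EK_k^2\le Ch^d$ bounds its variance. Thus
$$Ee_k^2\le CB^2(h^4+N^{-1})\le CB^2/N.\tag{6.1}$$
Let $\Delta_k$ and $\hat\Delta_k$ be the $(u,v)$ blocks of $M_k$ and $\hat M_k$, so that $\rho_k=\|\Delta_k\|_{\rm op}$. The upper left entry of $\hat M_k$ is $t_k=\hat f_k/f_k$, so $|t_k-1|\le e_k$.

**Fact 2.** *We have $|\hat\rho_k-\rho_k|\le4e_k$. If $\Delta_k=0$, then also*
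$$\big|\sqrt{t_k}\,\hat\rho_k-\|\hat\Delta_k\|_{\rm op}\big|\le20e_k^2.$$

*Proof.* Drop the index $k$, and suppose first that $e\le1/4$. Write
$$\hat M=\begin{pmatrix}t&y^T\\y&P\end{pmatrix}.$$
Then $\|y\|\le e$, so $\|yy^T/t\|\le2e^2\le e$. The matrix $P-yy^T/t$ is $t$ times the weighted covariance matrix of $(u,v)$. Its two diagonal blocks are within $2e$ of the identity, and its off-diagonal block $\Delta'$ is within $2e^2$ of $\hat\Delta$.

Now $\hat\rho$ is the maximum, over unit vectors $x$ and $x'$, of $x^T\Delta'x'$ divided by a number in $[1-2e,1+2e]$. Hence $(1-2e)\hat\rho\le\|\Delta'\|_{\rm op}\le(1+2e)\hat\rho$, and
$$\big|\hat\rho-\|\hat\Delta\|_{\rm op}\big|\le2e\hat\rho+2e^2.\tag{6.2}$$
Since $\hat\rho\le1$ and $\|\hat\Delta-\Delta\|\le e$, the first claim follows. It is trivial for $e>1/4$.

If $\Delta=0$, both $\hat\rho$ and $\|\hat\Delta\|_{\rm op}$ lie in $[0,4e]$. They therefore differ by at most $16e^2$: use (6.2) if $e\le1/4$, and $4e\le16e^2$ otherwise. Finally, $|\sqrt t-1|\hat\rho\le4e^2$. ∎

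Fact 2 gives $|\hat\rho_k^2-\rho_k^2|\le8e_k$ and $|\hat f_k\hat\rho_k^2-f_k\rho_k^2|\le9f_ke_k$. Both quantities in Theorem 3.1 are thus at most $Cm\sum_ke_k^2$. By (6.1) and (3.1), this has expectation at most $Cm^2B^2/N=O((\ln n)^{1/8}/N)$. ∎

### 6.3. Proof of Lemma 1

Conditional independence makes conditional expectations of products factor for almost every $z$. By continuity they factor at each $z_k$. In particular, $\Delta_k=0$.

**Step 1. Reduction to a norm.** Identify $m$-tuples of $a\times b$ matrices with $\mathbb R^D$, where $D=mab$. The norm
$$F(x)=\Big(\sum_k\|x_k\|_{\rm op}^2\Big)^{1/2}$$
is 1-Lipschitz. Define $S_k=\sqrt{c_KNf_k}\,\hat\Delta_k$. Then $S=(S_k)_k$ is a sum of i.i.d. vectors $\xi_i=(\xi_{ik})_k$, where
$$\xi_{ik}=\sqrt{c_K/N}\,K_{ik}\,\zeta_k(X_i,Y_i),\qquad\zeta_k=f_k^{-1/2}\,u_k\otimes v_k.$$
Since $T_n=\sum_kc_KNf_k(\sqrt{t_k}\hat\rho_k)^2$, Fact 2 and (6.1) give
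$$E\big|\sqrt{T_n}-F(S)\big|\le C\sqrt N\sum_kEe_k^2=\tilde O(N^{-1/2}).\tag{6.3}$$

**Step 2. Three moments.** Fact 1 with $\Delta_k=0$, and the bound $EK_k^3\le Ch^d$, give
$$nE\xi_1=\tilde O(\sqrt Nh^2),\qquad nE\|\xi_1\|^3=\tilde O(N^{-1/2}).\tag{6.4}$$
For the second moments, put $A_k=(f_k\Sigma_k\otimes\Sigma_k')^{1/2}$. Both $A_k$ and $A_k^{-1}$ are $\tilde O(1)$. Apply Fact 1 to $g=\zeta_k\zeta_l^T$, first at $z_k$ and then at $z_l$. By the factorization,
$$nE\xi_{1k}\xi_{1l}^T=r_{kl}A_kA_l^{-1}+\tilde O(h)=r_{kl}A_k^{-1}A_l+\tilde O(h).\tag{6.5}$$
Multiplying by $A_k$ on the left and $A_l$ on the right shows that $r_{kl}(A_k^2-A_l^2)=\tilde O(h)$. The identity
$$\operatorname{tr}\big((A_k-A_l)(A_k^2-A_l^2)\big)=\operatorname{tr}\big((A_k-A_l)^2(A_k+A_l)\big)$$
gives $\|A_k-A_l\|\le\|A_k^{-1}\|_{\rm op}\|A_k^2-A_l^2\|$. Hence $r_{kl}(A_k-A_l)=\tilde O(h)$, and (6.5) becomes
$$nE\xi_1\xi_1^T=R\otimes I_{ab}+\tilde O(h).\tag{6.6}$$

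**Step 3. Replacement.** Write $\mathbf G=(G_k)_k=\sum_i\xi_i'$, where the $\xi_i'$ are i.i.d. $\mathcal N(0,R\otimes I_{ab}/n)$ and independent of the data. Then $nE\|\xi_1'\|^3=\tilde O(n^{-1/2})$.

Let $g$ be 1-Lipschitz on $\mathbb R^D$, and let $g_\eta$ be its convolution with $\mathcal N(0,\eta^2I)$. Then $|g-g_\eta|\le\eta\sqrt D$. The partial derivatives of $g_\eta$ of order $j=1,2,3$ are bounded by $C\eta^{1-j}$, as one sees by putting one derivative on $g$ and the others on the Gaussian density.

Replace the $\xi_i$ by the $\xi_i'$ one at a time. At each replacement, expand $g_\eta$ to second order about the sum of the other $n-1$ terms, which is independent of both $\xi_i$ and $\xi_i'$. By (6.4) and (6.6),
$$Eg(S)-Eg(\mathbf G)=\tilde O\big(\eta+\sqrt Nh^2+h\eta^{-1}+N^{-1/2}\eta^{-2}\big).$$
With $\eta=h^{1/2}+N^{-1/6}$, we obtain, uniformly in $g$,
$$Eg(S)-Eg(\mathbf G)=\tilde O(n^{-\kappa_0}).\tag{6.7}$$

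**Step 4. Coupling.** Let $H_1$ and $H_2$ be the distribution functions of $\sqrt{T_n}$ and $\sqrt{\Lambda_R}=F(\mathbf G)$. Take $g_0$ with $g_0'=\operatorname{sign}(H_2-H_1)$. By (6.3), and by (6.7) for $g=g_0\circ F$,
$$\int_0^1|H_1^{-1}-H_2^{-1}|=\int_{\mathbb R}|H_1-H_2|=Eg_0(\sqrt{T_n})-Eg_0(\sqrt{\Lambda_R})=\tilde O(n^{-\kappa_0}).$$
Write $\sqrt{\Lambda_R}=H_2^{-1}(U)$ with $U$ uniform, and set $\tilde T_n=(H_1^{-1}(U))^2$. Then $E|\tilde T_n^{1/2}-\Lambda_R^{1/2}|=\tilde O(n^{-\kappa_0})$. Since $E\Lambda_R\le D=\tilde O(1)$, the lemma follows. ∎

### 6.4. Proof of Theorem 3.2

It is enough to show that the total variation distance between the laws of $\Lambda_R$ and $\Lambda_I$ satisfies
$$d_{TV}(\Lambda_R,\Lambda_I)\to0.\tag{6.8}$$
Indeed, given $(\tilde T_n,\Lambda_R)$, we can then draw $\Lambda_I$ so that it equals $\Lambda_R$ with probability tending to one. Next draw $(\lambda_k)_k$ from its conditional law given its sum. An event of vanishing probability does not affect the $O_P$ bound in Lemma 1.

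In case (i), let $1+x_j$ be the eigenvalues of $R\otimes I_{ab}$, so that $\sum_jx_j^2=\omega_n$. Once $\omega_n\le1/4$, the Kullback–Leibler divergence of $\mathcal N(0,R\otimes I_{ab})$ from $\mathcal N(0,I)$ is
$$\tfrac12\sum_j\big(x_j-\ln(1+x_j)\big)\le\omega_n/2.$$
Pinsker's inequality gives (6.8). This completes the proof in case (i).

### 6.5. Overlapping windows

It remains to prove (6.8) under (S). By transposition, assume $a\le b$. Let $G$ be a standard Gaussian matrix and $W=GG^T$. Let $\lambda$ be the largest eigenvalue of $W$, with unit eigenvector $\theta$, and let $\mathbf e$ be the first coordinate vector. We quote four standard results.

- **(Q1)** [7, Theorem II.13] For $t>0$, we have $P(\sqrt\lambda>\sqrt a+\sqrt b+t)\le e^{-t^2/2}$ and $P(|\chi_j-\sqrt j|>1+t)\le2e^{-t^2/2}$.
- **(Q2)** [8, Section 3] The ordered singular values of $G$ have density proportional to $\prod_is_i^{b-a}e^{-s_i^2/2}\prod_{i<j}(s_i-s_j)(s_i+s_j)$. In a suitable orthonormal basis starting with $\mathbf e$, the matrix $W$ is tridiagonal, with diagonal entries $x_j^2+y_j^2$ and off-diagonal entries $x_jy_{j+1}$. Here $x_j\sim\chi_{b-j}$ for $j\ge0$, $y_j\sim\chi_{a-j}$ for $j\ge1$, and $y_0=0$.
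- **(Q3)** [17, 2] Marginals of log-concave functions are log-concave. A real random variable with a log-concave density has $L^6$ norm at most an absolute constant times its $L^2$ norm.
- **(Q4)** [12, 9] As $a\to\infty$ with $b\ge a$, there are $\mu'$ and $\tau\asymp b^{1/2}a^{-1/6}$ such that $(\lambda-\mu')/\tau$ converges to the Tracy–Widom law, which is continuous.

For large $a$, it follows that
$$\sigma\ge\tau/C,\qquad E|\lambda-\mu|^3\le C\sigma^3.\tag{6.9}$$
The first bound holds because the limit in (Q4) is nondegenerate. For the second, the density in (Q2) is log-concave, so $s=\sqrt\lambda$ has a log-concave density by (Q3). Hence
$$\|\lambda-\mu\|_{L^3}\le\|s-\sqrt\mu\|_{L^6}\,\|s+\sqrt\mu\|_{L^6}\le C\sqrt\mu\,\|s-\sqrt\mu\|_{L^2}\le C\sigma.$$

**Fact 3.** *Fix $r_0<1$. Let $G$ and $G'$ be standard Gaussian matrices, jointly normal with cross-covariance $rI$, where $0\le r\le r_0$. For large $a$, their top left singular vectors satisfy $E\langle\theta,\theta'\rangle^2\le C(\ln a)^6/a$.*

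*Proof.* Put $L=\lceil(\ln a)^2\rceil$. Let $Q(G)$ be the entrywise $L^2$ projection of $\theta\theta^T$ onto the polynomials in $G$ of degree at most $2L$. Hermite components of degree $j$ in $G$ and $G'$ have correlation $r^j$, and different degrees are orthogonal. Therefore
$$E\langle\theta,\theta'\rangle^2\le E\|Q\|^2+r_0^{2L}.\tag{6.10}$$

We first show that $Q(G)=P_G(W)$ for a univariate polynomial $P_G$ of degree at most $L$. The projection inherits the symmetry $Q(UGV)=UQ(G)U^T$ for orthogonal $U$ and $V$, so we may take $G$ diagonal, with entries $s_j$. Sign changes show that $Q$ is diagonal and even in each $s_j$. Permutations show that $Q_{jj}$ is one fixed polynomial of degree at most $L$ in $s_j^2$ and the other $s_i^2$, symmetric in the latter. Express the symmetric part through the power sums $\operatorname{tr}W^\ell-s_j^{2\ell}$. This gives $Q_{jj}=P_G(s_j^2)$, as claimed. Consequently,
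$$E\|Q\|^2=E\,\theta^TQ\theta=EP_G(\lambda),\qquad E\|Q\mathbf e\|^2=a^{-1}E\|Q\|^2,\tag{6.11}$$
where the first identity holds because $Q$ is a projection and the last by symmetry.

The basis in (Q2) consists of the vectors $\pi_j(W)\mathbf e$, where $\pi_0=1$, $\pi_{-1}=0$ and
$$x_jy_{j+1}\pi_{j+1}(t)=(t-x_j^2-y_j^2)\pi_j(t)-x_{j-1}y_j\pi_{j-1}(t).$$
Put $c_j=\pi_j(\lambda)$. Then $c_j\ge0$, because $\pi_j$ is a positive multiple of the characteristic polynomial of a principal submatrix. Expanding $P_G$ in the $\pi_j$ and using the Cauchy–Schwarz inequality gives
$$P_G(\lambda)^2\le\|Q\mathbf e\|^2\sum_{j\le L}c_j^2.\tag{6.12}$$

By (Q1), outside an event of probability at most $1/a$,
$$|x_j-\sqrt b|\le\ln a\ \ (0\le j\le L),\qquad|y_j-\sqrt a|\le\ln a\ \ (1\le j\le L),\qquad\sqrt\lambda\le\sqrt a+\sqrt b+\ln a.$$
Suppose that these bounds hold, and put $\epsilon=a^{-1/2}\ln a$. Then $x_jy_{j+1}=\sqrt{ab}\,(1+O(\epsilon))$ for $0\le j<L$, and $\lambda-x_j^2-y_j^2\le(2+C\epsilon)\sqrt{ab}$ for $1\le j\le L$. With $c^*=\max_{j\le L}c_j$, the recurrence gives
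$$c_0=1,\qquad c_1\le4,\qquad c_{j+1}-2c_j+c_{j-1}\le C\epsilon c^*\quad(1\le j<L).$$
Summing twice yields $c^*\le4L+C\epsilon L^2c^*$. Since $\epsilon L^2\to0$, we have $c^*\le5L$, and the sum in (6.12) is at most $50L^3$.

On the exceptional event, use $|P_G(\lambda)|\le\|Q\|$ instead. Then (6.11) and (6.12) give
$$E\|Q\|^2\le\big(\sqrt{50L^3/a}+a^{-1/2}\big)\,(E\|Q\|^2)^{1/2}.$$
Thus $E\|Q\|^2\le CL^3/a$, and (6.10) finishes the proof. ∎

*Proof of (6.8) under (S).* The spacing and (3.2) give $\sum_lr_{kl}\le C$. They also give $r_{kl}\le r_0<1$ for $k\neq l$. Indeed, the overlap is a continuous function of $(z_l-z_k)/h$ that vanishes at infinity, and it cannot equal 1 away from the origin, because $k_0$ is not periodic.

Let $g$ have bounded derivatives up to order two. For $0\le t<1$, let $R_t=(1-t)I+tR$, and let $\varphi_t$ be the density of $\mathcal N(0,R_t\otimes I_{ab})$. Plackett's identity [15] states that
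$$\partial_t\varphi_t=\tfrac12\sum_{k\ne l}r_{kl}\sum_{i,j}\frac{\partial^2\varphi_t}{\partial x_{k,ij}\,\partial x_{l,ij}}.$$
The function $\|G_k\|_{\rm op}^2$ is locally Lipschitz, with gradient $2\theta_k\theta_k^TG_k$ almost everywhere. Integrating by parts once in each of two different matrices gives
$$\frac d{dt}Eg(\Lambda_{R_t})=2\sum_{k\ne l}r_{kl}\,E\big[g''(\Lambda_{R_t})\,\langle\theta_k,\theta_l\rangle\,\theta_k^TG_kG_l^T\theta_l\big].$$
Apply the Cauchy–Schwarz inequality, Fact 3 and the bound $E\lambda^2\le Cb^2$ from (Q1). Integration over $t$ yields
$$|Eg(\Lambda_R)-Eg(\Lambda_I)|\le C\|g''\|_\infty\,mb\,(\ln a)^3a^{-1/2}=\|g''\|_\infty\,o(m\tau^2).\tag{6.13}$$

By passing to subsequences, we may assume that $m$ is constant or tends to infinity. In the first case, center at $m\mu'$ and scale by $\tau$. In the second, center at $m\mu$ and scale by $\sigma\sqrt m$. The normalized $\Lambda_I$ then converges weakly to a continuous distribution function $H$, by (Q4) in the first case and by (6.9) and Lyapounov's theorem in the second. In both cases the squared scale is at least $m\tau^2/C$. So (6.13), applied to sines and cosines, shows that the normalized $\Lambda_R$ has the same limit.

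Let $H_n$ be the distribution function of either normalized variable. That variable is a convex function of a standard Gaussian vector, so $H_n$ is log-concave by (Q3). The limit $H$ is log-concave and continuous, hence absolutely continuous. Pointwise convergence of concave functions implies almost everywhere convergence of their derivatives, so $H_n'\to H'$ almost everywhere on $\{H>0\}$. By dominated convergence,
$$d_{TV}(H_n,H)\le1-\int\min(H_n',H')\to0.$$
This holds for both variables, which proves (6.8) and completes the proof of Theorem 3.2. ∎

### 6.6. Proof of Corollary 1

Assume again that $a\le b$. The first bound in (6.9) gives $\sigma\ge b^{1/2}a^{-1/6}/C\ge b^{1/3}/C$. The second shows that the Lyapounov ratio of $\Lambda_I$ is $O(m^{-1/2})$, so $\Lambda_I$ is asymptotically normal. The statement about $T_n$ follows from Theorem 3.2, since $\sigma\sqrt m\to\infty$. ∎

## References

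1. Baslingker, J., Krishnapur, M. and Madiman, M. (2024). Log-concavity in one-dimensional Coulomb gases and related ensembles. arXiv:2412.15116.
2. Borell, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* **12** 239–252.
3. Chatterjee, S. (2014). *Superconcentration and Related Topics*. Springer.
4. Cheng, Y.-H. and Huang, T.-M. (2012). A conditional independence test for dependent data based on maximal conditional correlation. *J. Multivariate Anal.* **107** 210–226.
5. Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Gaussian approximation of suprema of empirical processes. *Ann. Statist.* **42** 1564–1597.
6. Dauxois, J. and Nkiet, G. M. (1998). Nonlinear canonical analysis and independence tests. *Ann. Statist.* **26** 1254–1278.
7. Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1** 317–366. North-Holland.
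8. Dumitriu, I. and Edelman, A. (2002). Matrix models for beta ensembles. *J. Math. Phys.* **43** 5830–5847.
9. El Karoui, N. (2003). On the largest eigenvalue of Wishart matrices with identity covariance when $n$, $p$ and $p/n\to\infty$. arXiv:math/0309355.
10. Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. *Israel J. Math.* **50** 265–289. (The comparison inequality behind (Q1).)
11. Huang, T.-M. (2010). Testing conditional independence using maximal nonlinear conditional correlation. *Ann. Statist.* **38** 2047–2091.
12. Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. *Ann. Statist.* **29** 295–327.
13. Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. *Math. Z.* **15** 211–225.
14. Meckes, E. S. and Meckes, M. W. (2013). On the equivalence of modes of convergence for log-concave measures. arXiv:1312.3094.
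15. Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. *Biometrika* **41** 351–360.
16. Pollard, D. (2002). *A User's Guide to Measure Theoretic Probability*. Cambridge Univ. Press.
17. Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.
18. Zhu, X. and Kunisky, D. (2026). Generalized noise sensitivity of eigenvectors: All eigenvectors, inhomogeneous variance profiles, and dependent resampling. arXiv:2602.15994.
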